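\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Vizing-Type Bounds for Defective List Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge coloring of a multigraph $G$ is $d$-defective if no color appears more than $d$ times at any vertex. Let $\ch'_d(G)$ be the least $k$ such that a $d$-defective edge coloring can be chosen from arbitrary lists of size $k$. We prove that if $G$ is loopless with maximum degree $\Delta$ and multiplicity $\mu$, then for every $d\ge2$,
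\[
\ch'_d(G)\le\left\lceil\frac{d\Delta+\mu}{d^2}\right\rceil.
\]
For simple graphs the bound is $\lceil(\Delta+1)/d\rceil$. Thus the list version of Vizing's theorem, conjectured for $d=1$, holds for every other defect. For odd $d$ and $\Delta\ge\mu(3\mu+d)$, the bound is attained even when all lists are equal. We also prove a version with local list sizes. As an application, the defective list edge coloring conjecture holds for $d\ge2$ and every simple graph of order $n$ such that $d\nmid\Delta$ or $n\le3\Delta+2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite loopless multigraph with at least one edge. We write $\deg(v)$ for the degree of a vertex $v$, $\mu(uv)$ for the number of edges between $u$ and $v$, and $\mu(v):=\max_u\mu(uv)$. The largest values of $\deg(v)$ and $\mu(v)$ are the \textit{maximum degree} $\Delta(G)$ and the \textit{multiplicity} $\mu(G)$. An edge coloring is \textit{$d$-defective} if every color appears at most $d$ times at every vertex, and $\chi'_d(G)$ is the minimum number of colors in such a coloring. A \textit{list assignment} $L$ gives each edge $e$ a set $L(e)$ of colors, and a coloring is \textit{from $L$} if each edge receives a color in its list. The \textit{$d$-defective list chromatic index} $\ch'_d(G)$ is the least $k$ such that $G$ has a $d$-defective edge coloring from every assignment of lists of size $k$. Clearly $\lceil\Delta(G)/d\rceil\le\chi'_d(G)\le\ch'_d(G)$.

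Vizing~\cite{vizing} proved that $\chi'_1(G)\le\Delta(G)+\mu(G)$, and he conjectured that every simple graph satisfies $\ch'_1(G)\le\Delta(G)+1$; see~\cite{kostochka}. Merging colors in groups of $d$ shows that every simple graph satisfies $\chi'_d(G)\le\lceil(\Delta(G)+1)/d\rceil$. Replacing each color in each list by $d$ copies shows that $\ch'_d(G)\le\lceil\ch'_1(G)/d\rceil$, so Vizing's conjecture predicts the same bound for $\ch'_d(G)$. We prove this prediction for every $d\ge2$, together with a sharp extension to multigraphs.

\begin{theorem}\label{main}
For every loopless multigraph $G$ and every integer $d\ge2$,
\[
\ch'_d(G)\le\left\lceil\frac{d\Delta(G)+\mu(G)}{d^2}\right\rceil.
\]
In particular, if $G$ is simple, then $\ch'_d(G)\le\lceil(\Delta(G)+1)/d\rceil$.
\end{theorem}

The second statement follows from the first because an integer $k$ satisfies $dk\ge\Delta(G)+1/d$ if and only if $dk\ge\Delta(G)+1$. For odd $d$, the bound is attained for every multiplicity $\mu$ and every maximum degree $\Delta\ge\mu(3\mu+d)$; see Lemma~\ref{sharp}. The new content of Theorem~\ref{main} lies in odd defects, since the even ones are covered by the following result.

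\begin{theorem}[Hilton, Stirling, and Slivnik~\cite{hss1998,hss2001}]\label{even}
If $d$ is even or $G$ is bipartite, then $\ch'_d(G)=\lceil\Delta(G)/d\rceil$.
\end{theorem}

Amini, Esperet, and van den Heuvel~\cite{amini} gave a short proof of the even case. For odd $d\ge3$, Theorem~\ref{even} yields only $\ch'_d(G)\le\lceil\Delta(G)/(d-1)\rceil$ in general. For simple graphs, the bounds of Kahn~\cite{kahn} and of Molloy and Reed~\cite{molloy} on $\ch'_1(G)$ give Theorem~\ref{main} asymptotically, with an error term that grows with $\Delta(G)$.

Our method allows the defect to vary from vertex to vertex. For a positive integer-valued function $f$ on $V(G)$, an \textit{$f$-coloring} is an edge coloring in which every color appears at most $f(v)$ times at each vertex $v$. Vizing's theorem has the following extension to $f$-colorings.

\begin{theorem}[Hakimi and Kariv~\cite{hakimi}]\label{hk}
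Every loopless multigraph $G$ has an $f$-coloring with at most $\max_v\lceil(\deg(v)+\mu(v))/f(v)\rceil$ colors.
\end{theorem}

We prove two list versions of Theorem~\ref{hk}. The first has a smaller multiplicity term, and its constant case is Theorem~\ref{main}. In the second, the size of a list depends only on the ends of its edge.

\begin{theorem}\label{general}
Let $G$ be a loopless multigraph with a list assignment $L$. Then $G$ has an $f$-coloring from $L$ under either of the following conditions.
\begin{enumerate}
\item[(i)] We have $f(v)\ge2$ for every vertex $v$, and every edge $e$ satisfies
\[
|L(e)|\ge\max_{v\in V(G)}\left\lceil\frac{\deg(v)}{f(v)}+\frac{\mu(v)}{f(v)^2}\right\rceil.
\]
\item[(ii)] We have $f(v)\ge3$ for every vertex $v$, and every edge $e$ with ends $u$ and $v$ satisfies
\[
|L(e)|\ge\max_{w\in\{u,v\}}\left\lceil\frac{\deg(w)+\mu(w)}{f(w)}\right\rceil.
\]
\end{enumerate}
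\end{theorem}

For proper colorings, Bonamy, Delcourt, Lang, and Postle~\cite{bonamy} proved an asymptotic form of (ii) for simple graphs of large minimum degree. When the lists are initial segments of the positive integers, the exact bound for proper colorings is due to Christiansen~\cite{christiansen} for simple graphs and to Conley, Greb\'ik, and Pikhurko~\cite{conley} for multigraphs.

The List Edge Coloring Conjecture is the case $d=1$ of the following statement.

\begin{conjecture}[see~\cite{aboulker,hss2001}]\label{conj}
For every loopless multigraph $G$ and every $d\ge1$, we have $\ch'_d(G)=\chi'_d(G)$.
\end{conjecture}

Theorem~\ref{even} confirms Conjecture~\ref{conj} for even $d$ and for bipartite multigraphs. For complete graphs, the conjecture is equivalent to one of Alon, Buci\'c, Kalvari, Kuperwasser, and Szab\'o~\cite{alon} on list Ramsey numbers of stars, which Zhao, Mao, and Zhou~\cite{zhao} recently proved for $d\ge2$.

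For $d\ge2$, Theorem~\ref{main} gives $\ch'_d(G)\le\chi'_d(G)+\lceil\mu(G)/d^2\rceil$. It also proves Conjecture~\ref{conj} for every simple graph whose maximum degree is not a multiple of $d$. In Theorem~\ref{exact} we remove the divisibility restriction for simple graphs that have at most $3\Delta(G)+2$ vertices, are $(2\Delta(G)/d)$-edge-connected, or have maximum average degree at most $\Delta(G)-2/d$. We do not settle Conjecture~\ref{conj} in full, and our results give nothing new for $d=1$.

The proofs attach a new vertex to $G$ and orient the resulting multigraph so that the outdegree of each original vertex is a multiple of the list size. Splitting the vertices then produces a bipartite multigraph. For even $d$, an Eulerian orientation plays this role in~\cite{amini}. Thomassen~\cite{thomassen} and Hasanvand~\cite{hasanvand} used orientations with prescribed residues in a similar way to factorize highly edge-connected graphs. We need no connectivity assumption on $G$, because the capacity left unused by a Vizing-type bound makes the enlarged multigraph sufficiently connected. For Theorem~\ref{general}(i), the orientation comes from a recent theorem of Jafari~\cite{jafari}. For Theorem~\ref{general}(ii), we adapt the energy argument in Naserasr's proof~\cite{naserasr} of that theorem to moduli that depend on the vertex.

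Section~\ref{pre} collects the coloring and orientation tools and constructs the extremal examples. In Section~\ref{proofs} we prove Theorem~\ref{general}, and hence Theorem~\ref{main}, and then turn to Conjecture~\ref{conj}.

\section{Preliminaries}\label{pre}

For a multigraph $H$ and $X\subseteq V(H)$, let $e_H(X)$ be the number of edges with both ends in $X$, and let $\partial_H(X)$ be the number of edges with exactly one end in $X$. For a partition $\mathcal P$ of $V(H)$, let $e_H(\mathcal P)$ be the number of edges joining different parts. For a function $g$ on the vertices, let $g(X):=\sum_{v\in X}g(v)$. The outdegree of $v$ in an orientation is denoted by $\deg^+(v)$. We call $H$ \textit{$k$-tree-connected} if it has $k$ edge-disjoint spanning trees; a single vertex is $k$-tree-connected for every $k$.

We need the local form of Galvin's theorem~\cite{galvin} and the tree packing theorem.

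\begin{theorem}[Borodin, Kostochka, and Woodall~\cite{bkw}]\label{bkw}
Let $B$ be a bipartite multigraph. If $|L(e)|\ge\max\{\deg_B(u),\deg_B(v)\}$ for every edge $e$ with ends $u$ and $v$, then $B$ has a proper edge coloring from $L$.
\end{theorem}

\begin{theorem}[Nash-Williams~\cite{nash}; Tutte~\cite{tutte}]\label{trees}
A multigraph $H$ is $k$-tree-connected if and only if $e_H(\mathcal P)\ge k(|\mathcal P|-1)$ for every partition $\mathcal P$ of $V(H)$.
\end{theorem}

Let $f$ and $k$ be positive integer-valued functions on $V(G)$ such that the \textit{slack}
\[
s(v):=f(v)k(v)-\deg(v)
\]
is nonnegative at every vertex. The \textit{$(f,k)$-completion} $G^*$ is obtained from $G$ by adding a vertex $z$ and joining it to each $v\in V(G)$ by $s(v)$ parallel edges. Thus $v$ has degree $f(v)k(v)$ in $G^*$, and every $X\subseteq V(G)$ satisfies
\begin{equation}\label{eq:cut}
\partial_{G^*}(X)=\partial_G(X)+s(X)=\sum_{v\in X}f(v)k(v)-2e_G(X).
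\end{equation}
An orientation of $G^*$ is \textit{divisible} if $k(v)$ divides $\deg^+(v)$ for every $v\in V(G)$. No condition is imposed at $z$. Our first lemma turns such an orientation into a coloring.

\begin{lemma}\label{split}
Suppose that the $(f,k)$-completion of $G$ has a divisible orientation. If $|L(e)|\ge\max\{k(u),k(v)\}$ for every edge $e$ of $G$ with ends $u$ and $v$, then $G$ has an $f$-coloring from $L$.
\end{lemma}

\begin{proof}
At each $v\in V(G)$, both the outdegree and the indegree are multiples of $k(v)$. Partition the edges leaving $v$ into \textit{out-groups} of size $k(v)$ and the edges entering $v$ into \textit{in-groups} of size $k(v)$. There are exactly $f(v)$ groups at $v$.

Let $B$ be the multigraph whose vertices are the groups and in which each edge of $G$ joins its out-group at its tail to its in-group at its head. Then $B$ is bipartite, and a group at $v$ has degree at most $k(v)$ in $B$. By Theorem~\ref{bkw}, $B$ has a proper edge coloring from $L$. Each color appears at most once in each group, and hence at most $f(v)$ times at $v$.
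\end{proof}

A \textit{fractional orientation} of a loopless multigraph $H$ assigns to each edge $e$ with ends $u$ and $v$ two nonnegative numbers $x(e,u)$ and $x(e,v)$ with sum $1$. Its outdegree at $v$ is $\sum_{e\ni v}x(e,v)$. The following rounding fact is standard.

\begin{lemma}\label{round}
If a fractional orientation of $H$ has integer outdegree at all vertices except possibly one, then $H$ has an orientation with the same outdegrees.
\end{lemma}

\begin{proof}
The outdegrees sum to $|E(H)|$, so all of them are integers. Regard the numbers $x(e,v)$ as variables. The equations prescribing the sum at each edge and at each vertex have as their matrix the incidence matrix of a bipartite graph with parts $E(H)$ and $V(H)$. This matrix is totally unimodular. Since the system has a nonnegative solution, it has a nonnegative integer solution, which is an orientation.
\end{proof}

Now let $H$ be a connected loopless multigraph with at least two vertices, a root $z$, and positive edge weights $c_e$. Let $U:=V(H)\setminus\{z\}$. For $v\in U$, let $\one_v\in\R^U$ be the corresponding unit vector, and let $\one_z:=0$. For $\theta\in\R^U$, we set $\theta_z:=0$. For each edge $e$ with ends $u$ and $v$, taken in either order, let $a_e:=\one_u-\one_v$. The \textit{reduced Laplacian} $A:=\sum_ec_ea_ea_e^\T$ satisfies
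\begin{equation}\label{eq:energy}
\theta^\T A\theta=\sum_{e=uv}c_e(\theta_u-\theta_v)^2,
\end{equation}
and it is positive definite because $H$ is connected. For $\theta\in\R^U$ and an edge $e$ with ends $u$ and $v$, define
\[
x_\theta(e,u):=\frac12+c_e(\theta_u-\theta_v).
\]
These numbers form a fractional orientation exactly when $c_e|\theta_u-\theta_v|\le1/2$ for every edge.

The next lemma is the energy minimization step of Naserasr~\cite{naserasr}, stated for varying moduli. It goes back to the work of Jafari~\cite{jafari}, who builds on a lattice method of Alon, Buci\'c, and Davies.

\begin{lemma}\label{lattice}
Let $p$ and $k$ be integer-valued functions on $U$ with $k$ positive, and let $\Lambda:=\{w\in\Z^U:k(v)\mid w_v\text{ for all }v\in U\}$. There is $\theta\in\R^U$ such that
\begin{enumerate}
\item[(a)] $\sum_{e\ni v}x_\theta(e,v)\in p(v)+k(v)\Z$ for every $v\in U$, and
\item[(b)] $|w^\T\theta|\le\frac12w^\T A^{-1}w$ for every $w\in\Lambda$.
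\end{enumerate}
\end{lemma}

\begin{proof}
Define $b\in\R^U$ by $b_v:=p(v)-\deg_H(v)/2$. Since $A^{-1}$ is positive definite, we may choose $y\in b+\Lambda$ minimizing $y^\T A^{-1}y$. Let $\theta:=A^{-1}y$. For $v\in U$,
\[
\sum_{e\ni v}x_\theta(e,v)=\frac{\deg_H(v)}2+(A\theta)_v=p(v)+(y_v-b_v),
\]
which gives (a). For $w\in\Lambda$, the choice of $y$ gives
\[
0\le(y\pm w)^\T A^{-1}(y\pm w)-y^\T A^{-1}y=\pm2w^\T\theta+w^\T A^{-1}w
\]
for both signs, which is (b).
\end{proof}

The following theorem improves the connectivity bounds of Lov\'asz, Thomassen, Wu, and Zhang~\cite{ltwz} for orientations with prescribed residues. As it is recent, we include a short proof along the lines of~\cite{naserasr}.

\begin{theorem}[Jafari~\cite{jafari}]\label{modular}
Let $k$ be a positive integer, let $H$ be a $k$-tree-connected loopless multigraph, and let $p:V(H)\to\Z$ satisfy $p(V(H))\equiv|E(H)|\pmod k$. Then $H$ has an orientation with $\deg^+(v)\equiv p(v)\pmod k$ for every vertex $v$.
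\end{theorem}

\begin{proof}
We may assume that $H$ has at least two vertices. After orienting surplus edges arbitrarily and adjusting $p$, we may also assume that $H$ is the edge-disjoint union of spanning trees $T_1,\ldots,T_k$. Fix a root $z$. For $t\in\R^{E(H)}$, let $A$ be the reduced Laplacian with weights $c_e:=\exp(t_e)$, and let
\[
F(t):=\log\det A-\frac1k\sum_et_e.
\]
By the matrix-tree theorem, $\det A$ is the sum of $\prod_{e\in T}c_e$ over all spanning trees $T$. Hence $\log\det A\ge\sum_{e\in T_i}t_e$ for every $i$, and averaging gives $F(t)\ge0$.

For $\varepsilon>0$, the function $F(t)+\varepsilon\sqrt{1+\|t\|^2}$ therefore attains a minimum. At a minimizer, every edge $e$ satisfies
\[
c_e\,a_e^\T A^{-1}a_e-\frac1k=\frac{\partial F}{\partial t_e}\le\varepsilon.
\]
Apply Lemma~\ref{lattice} with these weights and the constant modulus $k$. Taking $w=ka_e$ in (b), for an edge $e$ with ends $u$ and $v$, gives
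\[
c_e|\theta_u-\theta_v|\le\frac k2\,c_e\,a_e^\T A^{-1}a_e\le\frac{1+k\varepsilon}2.
\]
Thus every value of $x_\theta$ is at least $-k\varepsilon/2$ and at most $1+k\varepsilon/2$. Letting $\varepsilon\to0$ along a subsequence, we obtain a fractional orientation as a limit. By (a), its outdegree at each $v\ne z$ lies in the closed set $p(v)+k\Z$. Lemma~\ref{round} gives an orientation with the same outdegrees. The congruence at $z$ follows by summing over all vertices.
\end{proof}

We close this section by showing that Theorem~\ref{main} cannot be improved for odd $d$.

\begin{lemma}\label{sharp}
Let $d\ge3$ be odd, and let $\mu\ge1$ and $\Delta\ge\mu(3\mu+d)$ be integers. There is a loopless multigraph $G$ with $\Delta(G)=\Delta$ and $\mu(G)=\mu$ such that
\[
\chi'_d(G)\ge\left\lceil\frac{d\Delta+\mu}{d^2}\right\rceil.
\]
\end{lemma}

\begin{proof}
Let $n$ be the least odd integer with $\mu(n-1)\ge\Delta$. Then $3\le n<\Delta/\mu+3$. By Walecki's classical construction, $K_n$ decomposes into $(n-1)/2$ Hamilton cycles. Taking $\mu$ copies of each gives $\mu(n-1)/2\ge\lceil\Delta/2\rceil$ cycles. Let $G$ be the edge-disjoint union of $\lfloor\Delta/2\rfloor$ of them, including all $\mu$ copies of one cycle. If $\Delta$ is odd, add a matching of size $(n-1)/2$ from an unused cycle. Then $\Delta(G)=\Delta$, $\mu(G)=\mu$, and $2|E(G)|\ge\Delta n-1$.

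Let $k:=\chi'_d(G)$ and $s:=dk-\Delta\ge0$. Since $dn$ is odd, each color class has at most $(dn-1)/2$ edges. Hence $\Delta n-1\le k(dn-1)$, that is, $k\le ns+1$. If $ds\le\mu-1$, then
\[
\Delta\le dk\le n(\mu-1)+d\le\left(\frac\Delta\mu+3\right)(\mu-1)+d=\Delta-\frac\Delta\mu+3\mu+d-3<\Delta,
\]
a contradiction. Therefore $ds\ge\mu$, which says that $d^2k\ge d\Delta+\mu$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume that $G$ has no isolated vertices. In each case we choose a function $k$ that is compatible with the list sizes and show that the $(f,k)$-completion $G^*$ has a divisible orientation. Lemma~\ref{split} then gives the coloring.

First suppose that (i) holds. Let $k$ be the constant
\[
k:=\max_{v\in V(G)}\left\lceil\frac{\deg(v)}{f(v)}+\frac{\mu(v)}{f(v)^2}\right\rceil.
\]
The slack then satisfies $f(v)s(v)\ge\mu(v)$ for every $v\in V(G)$. We show that every vertex set has either large slack or many edges leaving it, and deduce that $G^*$ is $k$-tree-connected.

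\begin{claim}\label{claim:cut}
Every nonempty set $X\subseteq V(G)$ satisfies $\partial_G(X)+2s(X)\ge2k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:cut}]
We may assume that $s(X)<k$. For distinct $u,v\in X$, the number $\mu(uv)$ is at most both $f(u)s(u)$ and $f(v)s(v)$. Hence
\[
\mu(uv)\le\sqrt{f(u)s(v)\cdot f(v)s(u)}\le\frac{f(u)s(v)+f(v)s(u)}2.
\]
Summing over all ordered pairs of distinct vertices of $X$ and using $f\ge2$, we obtain
\[
2e_G(X)\le\sum_{v\in X}s(v)\bigl(f(X)-f(v)\bigr)\le s(X)\bigl(f(X)-2\bigr)\le k\bigl(f(X)-2\bigr).
\]
By \eqref{eq:cut}, $\partial_G(X)+s(X)=kf(X)-2e_G(X)\ge2k$.
\end{proof}

\begin{claim}\label{claim:trees}
$G^*$ is $k$-tree-connected.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:trees}]
Let $\mathcal P=\{X_0,X_1,\ldots,X_r\}$ be a partition of $V(G^*)$ with $z\in X_0$. For $i\ge1$, all $s(X_i)$ edges between $X_i$ and $z$ join different parts. Each edge of $G$ that joins different parts is counted at most twice in $\sum_{i=1}^r\partial_G(X_i)$. By Claim~\ref{claim:cut},
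\[
e_{G^*}(\mathcal P)\ge\sum_{i=1}^r\left(s(X_i)+\frac{\partial_G(X_i)}2\right)\ge kr,
\]
and Theorem~\ref{trees} applies.
\end{proof}

Theorem~\ref{modular}, with $p(v):=0$ for $v\in V(G)$ and $p(z):=|E(G^*)|$, now gives a divisible orientation of $G^*$. This settles case (i).

Next suppose that (ii) holds. For $v\in V(G)$, let
\[
k(v):=\left\lceil\frac{\deg(v)+\mu(v)}{f(v)}\right\rceil.
\]
Then $s(v)\ge\mu(v)\ge1$, so $G^*$ is connected. Give weight $1$ to every edge of $G$ and weight $2$ to every edge incident with $z$. Let $A$ be the reduced Laplacian of $G^*$ with root $z$. The next claim bounds the effective resistance between each vertex and the root.

\begin{claim}\label{claim:resistance}
Every $v\in V(G)$ satisfies $\one_v^\T A^{-1}\one_v\le1/(2k(v))$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:resistance}]
Let $\eta:=A^{-1}\one_v$ and $\rho:=\one_v^\T A^{-1}\one_v>0$. Then $\rho=\eta_v=\eta^\T A\eta$. Let $N$ be the set of neighbors of $v$ in $G$. In \eqref{eq:energy}, keep only the edges incident with $v$ and the edges between $N$ and $z$. Since $s(u)\ge\mu(uv)$ for every $u\in N$, this gives
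\[
\rho\ge2s(v)\rho^2+\sum_{u\in N}\mu(uv)\bigl((\rho-\eta_u)^2+2\eta_u^2\bigr).
\]
For every real $t$, we have $(\rho-t)^2+2t^2=\frac23\rho^2+3(t-\rho/3)^2\ge\frac23\rho^2$. As $f(v)\ge3$, it follows that
\[
\rho\ge\frac23\bigl(s(v)+\deg(v)\bigr)\rho^2=\frac23f(v)k(v)\rho^2\ge2k(v)\rho^2.
\]
Dividing by $2k(v)\rho$ proves the claim.
\end{proof}

Apply Lemma~\ref{lattice} to $G^*$ with $p:=0$ and the moduli $k(v)$, and let $\theta$ be the resulting vector. Taking $w=k(v)\one_v$ in (b) and using Claim~\ref{claim:resistance}, we get
\[
|\theta_v|\le\frac{k(v)}2\,\one_v^\T A^{-1}\one_v\le\frac14\qquad\text{for every }v\in V(G).
\]
Thus $|\theta_u-\theta_v|\le1/2$ for every edge $uv$ of $G$, and $2|\theta_v-\theta_z|\le1/2$ for every edge $vz$. Hence $x_\theta$ is a fractional orientation of $G^*$. By (a), its outdegree at each $v\in V(G)$ is an integer multiple of $k(v)$. Lemma~\ref{round} gives a divisible orientation, which settles case (ii).
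\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general}(i) with $f(v):=d$ for every vertex $v$.
\end{proof}

We now apply these results to Conjecture~\ref{conj}. Let
\[
\Gamma_d(G):=\max_{X\subseteq V(G),\,|X|\ge2}\left\lceil\frac{e_G(X)}{\lfloor d|X|/2\rfloor}\right\rceil.
\]
Counting the edges of one color inside $X$ shows that $\chi'_d(G)\ge\Gamma_d(G)$.

\begin{theorem}\label{exact}
Let $d\ge2$, and let $G$ be a simple graph with maximum degree $\Delta$. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] $d$ does not divide $\Delta$;
\item[(b)] $|V(G)|\le3\Delta+2$;
\item[(c)] $G$ is $(2\Delta/d)$-edge-connected;
\item[(d)] every subgraph of $G$ has average degree at most $\Delta-2/d$.
\end{enumerate}
Then
\[
\ch'_d(G)=\chi'_d(G)=\max\left\{\left\lceil\frac\Delta d\right\rceil,\Gamma_d(G)\right\}.
\]
\end{theorem}

Case (b) is a list analogue, for defect $d\ge2$, of the Overfull Conjecture of Chetwynd and Hilton~\cite{chetwynd}. Case (d) includes all planar graphs with $\Delta\ge7$ when $d\ge2$.

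\begin{proof}
Let $k:=\max\{\lceil\Delta/d\rceil,\Gamma_d(G)\}$. Since $k\le\chi'_d(G)\le\ch'_d(G)$, it suffices to show that $\ch'_d(G)\le k$. This follows from Theorem~\ref{even} if $d$ is even, and from Theorem~\ref{main} if $dk\ge\Delta+1$. We may therefore assume that $d\ge3$ is odd and $\Delta=dk$. In particular, one of (b), (c), and (d) holds.

Let $G^*$ be the completion of $G$ for the constant functions $d$ and $k$. By Lemma~\ref{split}, it is enough to find a divisible orientation of $G^*$. For $X\subseteq V(G)$, equation \eqref{eq:cut} reads $\partial_{G^*}(X)=\Delta|X|-2e_G(X)$. Since $k\ge\Gamma_d(G)$ and $d$ is odd,
\begin{equation}\label{eq:odd}
\partial_{G^*}(X)\ge k\qquad\text{if }|X|\text{ is odd}.
\end{equation}
Since $G$ is simple,
\begin{equation}\label{eq:small}
\partial_{G^*}(X)\ge|X|(\Delta-|X|+1)\ge\Delta\ge3k\qquad\text{if }1\le|X|\le\Delta.
\end{equation}

Choose a partition $\mathcal P=\{X_0,X_1,\ldots,X_r\}$ of $V(G^*)$, with $z\in X_0$, that maximizes $k(|\mathcal P|-1)-e_{G^*}(\mathcal P)$ and, subject to this, has as few parts as possible. Each $G^*[X_i]$ is $k$-tree-connected, since otherwise Theorem~\ref{trees} would give a refinement with a larger value. Let $H$ be obtained from $G^*$ by contracting each part to a vertex and deleting loops. Merging two or more parts strictly decreases the value, so
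\begin{equation}\label{eq:sparse}
e_H(W)<k(|W|-1)\qquad\text{for every }W\subseteq V(H)\text{ with }|W|\ge2.
\end{equation}

\begin{claim}\label{claim:three}
$r\le2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:three}]
Suppose that $r\ge3$. By \eqref{eq:sparse}, $|E(H)|<kr$.

Assume that (b) holds. At most two of $X_1,\ldots,X_r$ have more than $\Delta$ vertices. Let $W$ consist of the remaining parts among $X_1,\ldots,X_r$, and let $m:=|W|\ge r-2\ge1$. By \eqref{eq:small} and \eqref{eq:sparse}, the number of edges of $H$ with an end in $W$ is at least
\[
3km-e_H(W)\ge3km-k(m-1)\ge k(m+2)\ge kr,
\]
a contradiction.

Assume that (c) or (d) holds. We show that $\partial_{G^*}(X_i)\ge2k$ for every $i\ge1$. Under (c), this holds because $X_i$ is a nonempty proper subset of $V(G)$. Under (d), it follows from \eqref{eq:small} when $|X_i|\le\Delta$, and otherwise $\partial_{G^*}(X_i)\ge2|X_i|/d>2k$. Summing degrees in $H$ gives $|E(H)|\ge kr$, again a contradiction.
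\end{proof}

For $i\ge1$, call $X_i$ \textit{odd} if $|X_i|$ is odd. Call $X_0$ \textit{odd} if an odd number of $X_1,\ldots,X_r$ are odd. By Claim~\ref{claim:three}, there are either zero or two odd parts.

\begin{claim}\label{claim:orient}
$H$ has an orientation in which outdegree minus indegree is $\pm k$ at every odd part and $0$ at every other part.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:orient}]
For $i\ge1$, the degree of $X_i$ in $H$ is $dk|X_i|-2e_G(X_i)$. Hence it has the parity of $k$ if $X_i$ is odd, and it is even otherwise. The same holds for $X_0$ because the degree sum is even. If no part is odd, decompose $H$ into cycles and orient each cyclically.

Otherwise, let $Y$ and $Y'$ be the odd parts. In any cut of $H$ separating $Y$ from $Y'$, the side avoiding $X_0$ contains exactly one odd part, so it corresponds to a subset of $V(G)$ of odd size. By \eqref{eq:odd} and Menger's theorem, $H$ contains $k$ edge-disjoint paths from $Y$ to $Y'$. Orient them from $Y$ to $Y'$. The remaining edges form a multigraph with all degrees even, and we orient it along cycles as before.
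\end{proof}

Orient the edges of $G^*$ between different parts as in Claim~\ref{claim:orient}. For $v\in V(G)$, let $o(v)$ be the number of these edges that leave $v$. For $i\ge1$, let $\delta_ik$ be the outdegree minus the indegree of $X_i$ in $H$. Then $\delta_i\in\{-1,0,1\}$ has the same parity as $|X_i|$, and
\[
e_G(X_i)+o(X_i)=e_G(X_i)+\frac{\partial_{G^*}(X_i)+\delta_ik}2=k\cdot\frac{d|X_i|+\delta_i}2\equiv0\pmod k.
\]
Hence Theorem~\ref{modular} applies to $G^*[X_i]$ with $p(v):=-o(v)$. It also applies to $G^*[X_0]$ with $p(v):=-o(v)$ for $v\ne z$, once $p(z)$ is chosen to satisfy the sum condition. Together these orientations form a divisible orientation of $G^*$, and the proof is complete.
\end{proof}

\end{document}
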